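\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bV}{\mathbf V}
\newcommand{\bY}{\mathbf Y}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Vect}{\mathbf{Vec}}
\newcommand{\Rep}{\mathrm{Rep}\,}
\newtheorem{thm}{Theorem}[section]
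\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Classification of affine vertex algebra extensions\\[2mm] at irrational levels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.}
We classify the simple vertex superalgebras which extend a tensor product of affine vertex algebras at irrational levels and a lattice vertex algebra. The affine factors that take part in the extension must split into pairs satisfying the Creutzig--Gaiotto level relation. Moriwaki's construction, carried out for all Lie types, then gives every extension exactly once. The lattice vertex algebra may be replaced by any strongly rational vertex operator algebra. We deduce this from a structure theorem for affine subalgebras of irrational level in simple conformal vertex superalgebras, which needs no assumption on the commutant.

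\section*{Introduction}

Let $\g_1,\dots,\g_n$ be finite-dimensional simple Lie algebras with dual Coxeter numbers $h_i^\vee$, lacing numbers $r_i^\vee$, weight lattices $P_i$ and root lattices $Q_i$. Fix levels $k_i\in\C\setminus\Q$. For a tuple $\la=(\la_1,\dots,\la_n)$ of dominant integral weights, put
\[
\rho_i=\frac1{r_i^\vee(k_i+h_i^\vee)},\qquad
U(\la)=\bigotimes_{i=1}^nL_{\g_i,k_i}(\la_i),\qquad U=U(0),
\]
where $L_{\g,k}(\la)$ denotes the Weyl module. Thus $U$ is a tensor product of affine vertex algebras.

For $n=2$, $\g_1=\g_2$ and suitable integer values of $N=\rho_1+\rho_2$, Creutzig and Gaiotto \cite{CG} predicted a vertex superalgebra structure on $\bigoplus_\la U(\la,\la^*)$. The case $N=0$ is the algebra of chiral differential operators \cite{AG,GMS}, and sufficiently divisible $N$ were treated in \cite{CKM2}. Moriwaki \cite[Main Theorem B]{Mo} glued any number of such pairs to a lattice vertex algebra $V_M$ and obtained a large family of simple extensions of $U\otimes V_M$. For odd $N$ his theorem requires type ABC, or type D without spin modules. The restriction comes from a conjectural equivalence of categories \cite[Conjecture A]{Mo}, which Creutzig, Dhillon and Nakatsuka \cite{CDN} have since established in type ADE. Orthosymplectic analogues of the algebras are constructed in \cite{CMY2}.

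These are existence theorems. They start from a pairing of the factors and a relation between the levels. They leave open whether three or more factors can be tied together, whether other relations between the levels can occur, and whether the algebra structure is unique. The purpose of this paper is to answer these questions.

\begin{center}{0.1. \bf Classification of extensions}\end{center}

By a \emph{$U$-algebra} we mean a conformal vertex superalgebra $V$ of countable dimension, containing $U$ in its even part, such that:
\begin{itemize}
\item $L(0)$ is diagonalizable with rational eigenvalues;
\item the currents of $U$ are primary of weight one;
\item $V$ is a direct sum of modules $U(\la)$.
\end{itemize}
Multiplicities may be infinite, and $L(0)$ need not be bounded below. The last condition is automatic for a vertex operator superalgebra in the usual sense.

Let $W$ be the vertex algebra $V_M$ of a non-degenerate even lattice, or a strongly rational vertex operator algebra. An \emph{extension} of $U\otimes W$ is a $U$-algebra which contains $U\otimes W$ in its even part, has the same conformal vector, and is a direct sum of tensor products of modules $U(\la)$ with irreducible $W$-modules. Isomorphisms of extensions are the identity on $U\otimes W$.

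A \emph{matching} $\sigma$ is a possibly empty set of disjoint pairs $(i,j)$ with $1\le i<j\le n$, together with an isomorphism of Dynkin diagrams $\varphi_{ij}:\g_i\to\g_j$ for each pair, such that
\[
N_{ij}=\rho_i+\rho_j\in\Z .
\]
Let $\lla-,-\rra$ be the invariant form for which short roots have norm $2$, and let $\sQ_\g(\la)=e^{\pi\ii\lla\la,\la\rra}$. A matching determines the quadratic space
\[
(A_\sigma,\sQ_\sigma)=\bigoplus_{(i,j)\in\sigma}\bigl(P_i/Q_i,\ \sQ_{\g_i}^{N_{ij}}\bigr).
\]
For $a=(a_i)\in A_\sigma$, let $K_\sigma(a)$ be the direct sum of the $U(\la)$ such that $\la_i\in a_i$ and $\la_j=\varphi_{ij}\la_i$ for all $(i,j)\in\sigma$, and $\la_l=0$ for all unmatched $l$. Put $\sQ_M(\mu)=e^{\pi\ii(\mu,\mu)}$ for $\mu\in M^\vee/M$. As in \cite{Mo}, a subgroup $I$ of a quadratic space $(A,\sQ)$ is \emph{super isotropic} if $\sQ|_I=(-1)^p$ for a homomorphism $p:I\to\Z/2\Z$.

\begin{mainthm}
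Let the $\g_i$ be of any type and let the $k_i\in\C\setminus\Q$ be arbitrary.
\begin{enumerate}
\item For every matching $\sigma$ and every super isotropic subgroup $I$ of $(A_\sigma\oplus M^\vee/M,\ \sQ_\sigma\oplus\sQ_M)$,
\[
V_\sigma(I)=\bigoplus_{(a,\mu)\in I}K_\sigma(a)\otimes V_{\mu+M}
\]
is a simple extension of $U\otimes V_M$, with parity $p$. Every simple extension of $U\otimes V_M$ is isomorphic to $V_\sigma(I)$ for exactly one pair $(\sigma,I)$.
\item Let $W$ be strongly rational. The isomorphism classes of simple extensions of $U\otimes W$ are in bijection with the pairs $(\sigma,\cA)$, where $\sigma$ is a matching and $\cA=\bigoplus_a\cA_a$ is an isomorphism class of simple supercommutative algebra objects, with at most countable multiplicities, in $\Vect_{A_\sigma}^{\sQ_\sigma}\boxtimes\Rep W$. The corresponding extension is $\bigoplus_aK_\sigma(a)\otimes\cA_a$.
\end{enumerate}
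\end{mainthm}

The existence statement in (1) is Moriwaki's theorem without its restriction on the type. The main point is the converse and the uniqueness. For example, two affine vertex algebras of irrational level have a proper simple extension if and only if the Lie algebras are isomorphic and $\rho_1+\rho_2\in\Z$ (Corollary \ref{cor_two}).

\begin{center}{0.2. \bf Arbitrary commutants}\end{center}

The pairing of the factors does not depend on the rationality of $W$. For a $U$-algebra $V$, write
\[
V=\bigoplus_\la U(\la)\otimes C_\la .
\]
Then $C=C_0$ is the commutant $\Com(U)$, and each $C_\la$ is a $C$-module. We disregard parity when comparing $C$-modules.

\begin{mainthm}
Let $V$ be a simple $U$-algebra.
\begin{enumerate}
\item The double commutant $\Com(C)$ is isomorphic to $V_\sigma(I)$, with $M=0$, for a unique matching $\sigma$ and a unique super isotropic subgroup $I\subset A_\sigma$.
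\item There are a set $J_0$ of unmatched indices and a subgroup $\Gamma\subset\bigoplus_{i=1}^nP_i/Q_i$ such that $C_\la\ne0$ if and only if
\[
\la_j=\varphi_{ij}\la_i\ \text{ for }(i,j)\in\sigma,\qquad
\la_l=0\ \text{ for }l\in J_0,\qquad (\la_i+Q_i)_{i=1}^n\in\Gamma .
\]
\item The nonzero $C_\la$ are irreducible. Two of them, $C_\la$ and $C_\mu$, are isomorphic if and only if $\la_l=\mu_l$ for all unmatched $l$ and $(\mu_i-\la_i+Q_i)_{(i,j)\in\sigma}\in I$.
\end{enumerate}
\end{mainthm}

So the Creutzig--Gaiotto algebras are the only obstruction to $U$ being its own double commutant. No tensor category of $C$-modules is assumed.

\begin{center}{0.3. \bf Method and related work}\end{center}

The closest earlier structure theorems are the mirror equivalences of Creutzig, Kanade and McRae \cite{CKM2} and of McRae \cite{McR}; see \cite{DNO} for fusion categories. They assume that two subalgebras are each other's commutants and that both have tensor categories of modules, and they produce a braid-reversed equivalence. For two affine factors, such an equivalence can be compared with the standard one by the method of Neshveyev and Tuset \cite{NT2}. The last step of our argument follows this pattern. The new step is to find the pairs inside $V$. Irreducibility of multiplicity spaces was proved for Heisenberg cosets in \cite{CKLR}, and for affine cosets at generic level, under further hypotheses, in \cite{CL}.

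We replace each Weyl module in $V$ by the corresponding module of the quantum group. The resulting space $\bV$ has an associative vertex operator with non-integral exponents, similar to the braided vertex algebras of \cite{FZ}. Because the exponents are irrational, many of the free modules $\bV\otimes X$ are irreducible. A descent argument, modeled on Hopf--Galois theory \cite{Sc}, then turns maps between multiplicity spaces into vectors of $\Com(C)$. Applied to the adjoint representation of one factor, it shows that a minimal set of factors which are tied together has at most two elements.

Section 1 collects the known results that we use. Section 2 treats the cocycle twist, the local modules of the quantum coordinate ring, and autoequivalences. In Section 3 we construct $\bV$ and prove the irreducibility and descent statements. The main theorems are proved in Section 4, which ends with applications and with examples showing that simplicity and irrationality are both needed.

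\section{Preliminary}

\subsection{Notations}
For a simple Lie algebra $\g$, let $P^+$ be the set of dominant integral weights, $\varrho$ the Weyl vector and $\la^*=-w_0\la$. We put
\[
Q^+=Q\cap P^+,\qquad c(\la)=\lla\la,\la+2\varrho\rra .
\]
For $0\ne\la\in P^+$, the number $c(\la)$ is rational and positive. For the family $(\g_i)$ we write $P=\bigoplus P_i$ and $Q=\bigoplus Q_i$, and we regard $P_i$ as a subgroup of $P$. The \emph{support} of $\la\in P$ is $\{i\mid\la_i\neq0\}$. The lowest conformal weight of $U(\la)$ is
\[
\Delta(\la)=\tfrac12\textstyle\sum_i\rho_i\,c(\la_i).
\]

Our categories contain infinite direct sums unless we say otherwise. For any abelian group $A$, the Eilenberg--Mac Lane theorem identifies cohomology classes of abelian $3$-cocycles $(\mathsf a,\mathsf b)$ with quadratic forms $\sQ(x)=\mathsf b(x,x)$ \cite{JS}. We take cocycles to be normalized, so that they equal $1$ when an argument is $0$. Multiplying the associator and braiding of an $A$-graded braided tensor category $\cC$ by $\mathsf a$ and $\mathsf b$ gives the twist $\cC^{\sQ}$. The twist of the category of $A$-graded vector spaces is $\Vect_A^{\sQ}$. We refer to \cite[\S\S1.2--1.3]{Mo} for these notions and for supercommutative algebra objects.

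\subsection{Quantum groups}
Let $\rho\in\C\setminus\Q$ and $q=e^{\pi\ii\rho}$. We use the conventions of \cite{Ja,Mo} for $U_q(\g)$. In particular, the coproduct sends $E_\al$ to $E_\al\otimes1+K_\al\otimes E_\al$ and $F_\al$ to $F_\al\otimes K_\al^{-1}+1\otimes F_\al$. The category $\cC(\g,\rho)$ of type 1 modules is semisimple. Its simple objects $X_\la$ ($\la\in P^+$) have the classical characters and fusion rules. Weight spaces are written $X[\la]$.

The braiding $B$ is given by
\begin{equation}\label{eq_braid}
B_{X,Y}^{-1}(y\otimes x)=e^{-\pi\ii\rho\lla\la,\mu\rra}\,\Theta(x\otimes y)\qquad(x\in X[\la],\ y\in Y[\mu]).
\end{equation}
Here $\Theta=\sum_{\nu\ge0}\Theta_\nu$ with $\Theta_\nu\in U_q^-(\g)_{-\nu}\otimes U_q^+(\g)_\nu$ and $\Theta_0=1$. For a simple root $\al$, the term $\Theta_\al$ is a nonzero multiple of $F_\al\otimes E_\al$. Hence
\begin{equation}\label{eq_extreme}
B(x\otimes y)=e^{\pi\ii\rho\lla\la,\mu\rra}\,y\otimes x\quad\text{if $y$ is a highest weight vector.}
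\end{equation}

Let $\cC^0(\g,\rho)$ be the subcategory of finite-dimensional modules with weights in $Q$. We use three facts about fusion rules.
\begin{enumerate}
\item[(F1)] Every $X_\nu$ with $\nu\in Q^+$ occurs in $X_\la\otimes X_\la$ for sufficiently dominant $\la=\la^*\in Q^+$, because $X_\nu[0]\ne0$.
\item[(F2)] For a semisimple Lie algebra, a nonempty set of dominant weights closed under duals and constituents of tensor products has the form $\{\la\mid\la_l=0\ (l\in J_0),\ \la+Q\in\Gamma\}$. Here $J_0$ is a set of simple factors and $\Gamma\subset P/Q$ is a subgroup. Indeed, such a set consists of the irreducible representations of a quotient of the simply connected group.
\item[(F3)] An isomorphism between the Grothendieck semirings of two connected complex reductive groups is induced by an isomorphism of the groups \cite{KLV}.
\end{enumerate}

Put $H_i=U_{e^{\pi\ii\rho_i}}(\g_i)$, $H=\bigotimes H_i$, $\cC_i=\cC(\g_i,\rho_i)$ and $\cC=\boxtimes_i\cC_i$. For a set $J$ of indices, $H_J$ and $U_J$ denote the products of the factors of $H$ and $U$ with $i\in J$.

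\subsection{Affine vertex algebras and algebra objects}

\begin{thm}[Drinfeld, Kazhdan--Lusztig]\label{thm_KL}
The category of direct sums of the modules $U(\la)$, with the braided tensor structure defined by intertwining operators, is equivalent to $\cC$. The equivalence sends $U(\la)$ to $X_\la$.
\end{thm}

See \cite{KL,NT1,EFK} and the review in \cite[\S\S1.5, 2.2]{Mo}. We need the following concrete form. There are linear isomorphisms $f\mapsto\cY_f$ from $\Hom_H(X_\la\otimes X_\mu,X_\nu)$ onto the space of intertwining operators $U(\la)\otimes U(\mu)\to U(\nu)\{z\}$. The unit maps correspond to the module vertex operators and their transposes. The exponents of $\cY_f$ lie in $\Delta(\nu)-\Delta(\la)-\Delta(\mu)+\Z$. Restriction and projection to the top spaces identify intertwining operators with homomorphisms of $\bigoplus\g_i$-modules.

Let $E=\Hom_H(X_\la\otimes X_\mu\otimes X_\kappa,X_\nu)$, and let $E^{\rm cl}$ be the corresponding space for $\bigoplus\g_i$. On top spaces, the assignments
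\[
f\circ(1\otimes g)\mapsto\cY_f(-,z_1)\cY_g(-,z_2)-,\qquad
f\circ(g\otimes1)\mapsto\cY_f(\cY_g(-,z_0)-,z_2)-
\]
define series $\Psi(z_1,z_2)$ and $\Psi'(z_0,z_2)$ with values in $\Hom(E,E^{\rm cl})$. They converge to fundamental solutions of the Knizhnik--Zamolodchikov equations, and
\begin{equation}\label{eq_KZ}
\Psi(z_1,z_2)=\Psi'(z_1-z_2,z_2)\qquad\text{for }z_1>z_2>z_1-z_2>0 .
\end{equation}
In a basis adapted to the intermediate module, $\Psi$ is a power series in $z_2/z_1$ times a diagonal matrix of monomials. This power series has invertible constant term, so it is invertible on the whole unit disc. The same holds for $\Psi'$ with $z_0/z_2$.

Let $\Rep W$ be the braided tensor category of direct sums of irreducible $W$-modules. All its conformal weights are rational (see \cite{DLM} for strongly rational $W$), and $\Rep V_M\simeq\Vect_{M^\vee/M}^{\sQ_M}$ \cite{DL}. Put $\theta=e^{2\pi\ii L(0)}$. The following correspondence is taken from \cite{HKL,CKL,CKM1,CKM2,CMY1}.

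\begin{prop}\label{prop_HKL}
An extension of $U\otimes W$ is a supercommutative algebra object of $\cC\boxtimes\Rep W$. Conversely, such an object is an extension if it has at most countable multiplicities and satisfies $\theta^2=1$. Ideals and homomorphisms correspond. Vertex algebra modules lying in this category correspond to local modules, that is, to modules whose action is invariant under the double braiding.
\end{prop}

The condition $\theta^2=1$ is automatic for a simple algebra object. Indeed, $\theta$ is an algebra automorphism. For each simple subobject $X$, simplicity gives a subobject $X'\cong X^*$ whose product with $X$ contains a copy of the unit object. Hence $\theta_X^2=\theta_{X'}\theta_X=1$.

\subsection{Commutants}
For subspaces $E,E'$, we write $E\cdot E'$ for the span of all coefficients of the vertex operators of $E$ applied to $E'$.

\begin{lem}\label{lem_simple}
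Let $V$ be a simple $U$-algebra.
\begin{enumerate}
\item The only subspaces of $V$ stable under all modes are $0$ and $V$, even among subspaces not graded by parity.
\item The subalgebra $\bigoplus_{\la\in Q}U(\la)\otimes C_\la$ is a simple $U$-algebra. For each $J$, the commutant $\Com(U_J)$ is a simple $U_{J^c}$-algebra.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $E\neq0,V$ be stable, and let $\bar E$ be its image under the parity automorphism. Both $E\cap\bar E$ and $E+\bar E$ are graded ideals, so $V=E\oplus\bar E$. The operator which is $1$ on $E$ and $-1$ on $\bar E$ is odd and commutes with all modes. It sends $\vac$ to an odd vector $u$ with $L(-1)u=0$ and $u_{(-1)}u=\vac$. This contradicts skew-symmetry.

(2) Let $V'$ be one of the two subalgebras, and let $E$ be a nonzero ideal of $V'$. Then $V\cdot E=V$. In the first case, the part of degree $0\in P/Q$ gives $E=V'$. In the second case, the isotypic part of type $U_J$ gives $U_J\otimes V'=(U_J\otimes V')\cdot E=U_J\otimes E$. The conformal vector of $\Com(U_J)$ is that of $V$ minus that of $U_J$.
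\end{proof}

From now on, submodules and module maps are not required to respect parity. Let $L^C(m)$ be the Virasoro modes of $C$, and put $\partial=L^C(-1)$. By \cite{Li}, evaluation at $\vac$ identifies $\Hom_C(C,C_\la)$ with $Z_\la=\ker(\partial|_{C_\la})$, and
\[
Z:=\Com(C)=\ker\partial=\bigoplus_\la U(\la)\otimes Z_\la .
\]
Thus $Z$ is an extension of $U$. If $V$ is simple, then $C$ is an irreducible $C$-module of countable dimension. Schur's lemma then gives $\dim Z_\la\le1$ whenever $C_\la$ is irreducible.

\section{Quantum group and equivalences}

\subsection{Graded twists}
The next statement is \cite[Conjecture A]{Mo}. It is proved in \cite{Mo} for even $N$ and for type ABC, and in \cite{CDN} for type ADE. We need it in every type, so we give a uniform proof. For earlier uses of sign changes of the generators and of cochains on $P$, see \cite[\S33.2]{Lu} and \cite{NY}.

\begin{prop}\label{prop_twist}
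For every simple $\g$ and every $N\in\Z$, there is a braided tensor equivalence $\cC(\g,\rho)^{\sQ_\g^N}\to\cC(\g,\rho+N)$ which preserves highest weights.
\end{prop}
\begin{proof}
Let $(\mathsf a,\mathsf b)$ be the cocycle of $\sQ_\g^N$, pulled back from $P/Q$ to $P$, and put $\beta(\la,\mu)=e^{\pi\ii N\lla\la,\mu\rra}$. The cocycles $(\mathsf a,\mathsf b)$ and $(1,\beta)$ on $P$ have the same quadratic form. So there is $j:P\times P\to\C^\times$ with $j(0,-)=j(-,0)=1$ and
\begin{equation}\label{eq_j}
\begin{aligned}
\mathsf a(\la,\mu,\nu)\,j(\la,\mu)\,j(\la+\mu,\nu)&=j(\mu,\nu)\,j(\la,\mu+\nu),\\
\mathsf b(\la,\mu)\,j(\la,\mu)&=\beta(\la,\mu)\,j(\mu,\la).
\end{aligned}
\end{equation}
When one of the arguments lies in $Q$, we have $\mathsf a=\mathsf b=1$ and $\beta=\pm1$. For a simple root $\al$, put $d_\al=\lla\al,\al\rra/2$ and $t_\al=(-1)^{Nd_\al}/j(\al,-\al)$. Define operators on $X[\la]$ by
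\[
\tilde E_\al=j(\al,\la)E_\al,\qquad\tilde F_\al=t_\al\,j(\la,-\al)F_\al,\qquad\tilde K_\al=\beta(\al,\la)K_\al .
\]

We check the relations of $U_{\tilde q}(\g)$ for $\tilde q=(-1)^Nq$. The operator $\tilde K_\al$ acts by $\tilde q^{\lla\al,\la\rra}$. By \eqref{eq_j},
\[
[\tilde E_\al,\tilde F_\ga]=t_\ga\,j(\al,\la-\ga)\,j(\la,-\ga)\,[E_\al,F_\ga].
\]
For $\ga=\al$ the scalar is $(-1)^{Nd_\al}\beta(\al,\la)$, as required. A monomial in the $\tilde E$'s is a scalar multiple of the same monomial in the $E$'s. Exchanging adjacent letters $\al,\ga$ multiplies this scalar by $\beta(\al,\ga)=(-1)^{Nd_\al a_{\al\ga}}$, where $(a_{\al\ga})$ is the Cartan matrix. The same holds for the $\tilde F$'s. So, up to a common factor, the $r$-th monomial of a Serre relation acquires the sign $(-1)^{Nd_\al a_{\al\ga}r}$. Its binomial coefficient acquires the sign $(-1)^{Nd_\al r(1-a_{\al\ga}-r)}$, and the two signs cancel. We obtain a module $\tilde X$ with the character of $X$, so $X\mapsto\tilde X$ is an equivalence.

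Multiplication by $j(\la,\mu)$ on $X[\la]\otimes Y[\mu]$ is a module map $\tilde X\otimes\tilde Y\to\widetilde{X\otimes Y}$, because \eqref{eq_j} gives
\begin{align*}
j(\al,\la+\mu)j(\la,\mu)&=j(\al,\la)j(\al+\la,\mu)=\beta(\al,\la)j(\al,\mu)j(\la,\al+\mu),\\
j(\la+\mu,-\al)j(\la,\mu)&=j(\mu,-\al)j(\la,\mu-\al)=\beta(\al,\mu)j(\la,-\al)j(\la-\al,\mu).
\end{align*}
The first line of \eqref{eq_j} says that these maps form a tensor structure. For simple $X$ and $Y$, the module $\tilde X\otimes\tilde Y$ is generated by a lowest weight vector tensored with a highest weight vector. On this vector, compatibility with the braidings follows from \eqref{eq_extreme} and the second line of \eqref{eq_j}.
\end{proof}

\subsection{Local modules of the quantum coordinate ring}\label{sec_K}
Suppose that $\rho_1+\rho_2=N\in\Z$ and that $\varphi:\g_1\to\g_2$ is an isomorphism of Dynkin diagrams. Identify $\g=\g_1$ with $\g_2$ by $\la\mapsto\varphi(\la^*)$. The quantum coordinate ring $K=\bigoplus_\la X_\la\otimes X_{\la^*}$ is a $P/Q$-graded commutative algebra object of $\cC(\g,-\rho_2)\boxtimes\cC(\g,\rho_2)$ \cite[\S3.1]{Mo}. As in \cite[\S3.2]{Mo}, its product and Proposition \ref{prop_twist} give a lax braided monoidal functor
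\[
\cO:\Vect_{P/Q}^{\sQ_\g^N}\to\cC_1\boxtimes\cC_2,\qquad
\bigoplus_aE_a\mapsto\bigoplus_aK_a\otimes E_a,\qquad K_a=\bigoplus_{\la\in a\cap P^+}X_\la\otimes X_{\varphi\la}.
\]
In particular, $K_0$ is an extension of $U_{\{1,2\}}$. We write $K_0^\varphi$ when $\varphi$ matters.

\begin{lem}\label{lem_local}
The functor $\cO$ is a braided tensor equivalence onto the category of local $K_0$-modules. The algebra $K_0$ is simple, and its only automorphism is the identity.
\end{lem}
\begin{proof}
The cocycle is normalized and $K_0$ has degree zero. So the twist changes neither the $K_0$-modules, nor locality, nor the objects $K_b\otimes_{K_0}K_a$. We may therefore assume $N=0$.

A $K_0$-module is the direct sum of its parts of fixed degree $a\in P/Q$ with respect to $H_1$. Let $L$ have degree $a$. Then $K\otimes_{K_0}L$ is a Hopf module over $K$, with coaction given by the $H_1$-action. By the fundamental theorem of Hopf modules, it equals $K\otimes Y$, where $Y\in\cC_2$ is its space of $H_1$-invariants. The part of degree $a$ gives a natural isomorphism $L\cong K_a\otimes Y$.

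For $L=K_a$, counting $H_1$-multiplicities gives $Y=\C$. The product $K\otimes_{K_0}K_a\to K$ is then a nonzero map of Hopf modules of rank one, hence bijective. It follows that $K_b\otimes_{K_0}K_a\cong K_{a+b}$, and that $Y\mapsto K_a\otimes Y$ is an equivalence from $\cC_2$ to the $K_0$-modules of degree $a$.

The module $K_a$ is local because $K$ is commutative. Suppose that the simple module $K_a\otimes X_\mu$ is local. Since $\theta=1$ on $K_0$, the twist $\theta$ is an endomorphism of this module, hence a scalar. For sufficiently dominant $\la\in a$, the module contains both $X_\la\otimes X_{\la^*+\mu}$ and $X_\la\otimes X_{\la^*+w_0\mu}$. As $\rho_2\notin\Q$, we get
\[
0=c(\la^*+\mu)-c(\la^*+w_0\mu)=2\lla\la^*+\varrho,\mu-w_0\mu\rra .
\]
Thus $\mu=0$. This proves the equivalence and the simplicity of $K_0$.

An automorphism of $K_0$ acts on its summands by scalars $s_\la$, with $s_\la s_\mu=s_\nu$ whenever $X_\nu\subset X_\la\otimes X_\mu$. By (F1), $s_\nu=s_0=1$ for all $\nu\in Q^+$.
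\end{proof}

\subsection{Autoequivalences}
Neshveyev and Tuset \cite{NT2} determined the autoequivalences of $\cC(\g,\rho)$. We need a version for $\cC^0(\g,\rho)$. The proof starts from their normalization on highest components, which goes back to \cite{KL}, and uses the expectation values of \cite{EV}.

\begin{prop}\label{prop_auto}
A braided tensor autoequivalence of $\cC^0(\g,\rho)$ which fixes all isomorphism classes of objects is monoidally isomorphic to the identity.
\end{prop}
\begin{proof}
By semisimplicity we may assume that the functor is the identity. Its tensor structure is then a natural family $\cE_{X,Y}\in\mathrm{Aut}(X\otimes Y)$ which commutes with $B$ and satisfies
\[
(\cE_{X,Y}\otimes1)\cE_{X\otimes Y,Z}=(1\otimes\cE_{Y,Z})\cE_{X,Y\otimes Z}.
\]
Fix highest weight vectors $v_\mu\in X_\mu$ and the dual weight functionals $v_\mu^*$. Let $\iota:X_{\mu+\nu}\to X_\mu\otimes X_\nu$ and $\mathrm{pr}:X_\mu\otimes X_\nu\to X_{\mu+\nu}$ be the morphisms matching $v_{\mu+\nu}$ with $v_\mu\otimes v_\nu$. The scalars by which $\cE$ acts on $v_\mu\otimes v_\nu$ form a symmetric $2$-cocycle on the monoid $Q^+$. It is a coboundary: the group completion of the associated extension is an abelian extension of the free group $Q$ by $\C^\times$, and so splits. We may therefore assume that all these scalars are $1$.

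For a word $w=(X^1,\dots,X^r)$ of objects, iterating $\cE$ gives $\cE_w\in\mathrm{Aut}(X^1\otimes\dots\otimes X^r)$. For a morphism $h$ from the product of $w$ to that of $w'$, put $h^\cE=\cE_{w'}h\cE_w^{-1}$. This operation respects compositions and tensor products, and it fixes $\iota$, $\mathrm{pr}$ and $B$.

For $f:X_{\mu+\ga}\to X_\mu\otimes X$, put $\langle f\rangle=(v_\mu^*\otimes1)f(v_{\mu+\ga})$. If $\mu\in Q^+$ is sufficiently dominant, then $f\mapsto\langle f\rangle$ is a bijection onto $X[\ga]$. Define a weight-preserving linear automorphism $u_X$ of $X$ by
\[
u_X\langle f\rangle=\langle f^\cE\rangle .
\]
Replacing $f$ by $(\mathrm{pr}\otimes1)(1_{X_\nu}\otimes f)\iota$ preserves $\langle f\rangle$ and commutes with $(-)^\cE$. Hence $u_X$ does not depend on $\mu$. It is natural in $X$.

For $g:X_{\nu+\delta}\to X_\nu\otimes Y$, consider
\[
f*g=(\mathrm{pr}\otimes1\otimes1)(1\otimes B_{X_\nu,X}^{-1}\otimes1)(f\otimes g)\iota:\ X_{\mu+\nu+\ga+\delta}\to X_{\mu+\nu}\otimes X\otimes Y.
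\]
Since $(v_\nu^*\otimes1)\Theta=v_\nu^*\otimes1$, formula \eqref{eq_braid} gives $\langle f*g\rangle=e^{-\pi\ii\rho\lla\nu,\ga\rra}\langle f\rangle\otimes\langle g\rangle$. For the target word $(X_{\mu+\nu},X,Y)$ we have $(f*g)^\cE=f^\cE*g^\cE$. Therefore
\begin{equation}\label{eq_u}
\cE_{X,Y}\,u_{X\otimes Y}=u_X\otimes u_Y .
\end{equation}

By \eqref{eq_u}, $u\otimes u$ commutes with $B$. It preserves the weights of both factors, so it commutes with each $\Theta_\al$, that is, with $F_\al\otimes E_\al$. Hence $uE_\al u^{-1}=s_\al E_\al$ and $uF_\al u^{-1}=s_\al^{-1}F_\al$, where $s_\al\in\C^\times$ does not depend on the module. Let $s$ be the character of $Q$ with $s(\al)=s_\al$, and divide $u_X$ by $s(\ga)$ on $X[\ga]$. This preserves \eqref{eq_u} and makes $u_X$ a module map. The result is the desired monoidal isomorphism.
\end{proof}

\section{Vertex operators with quantum group symmetry}

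Throughout this section, $V$ is a simple $U$-algebra and $S=\{\la\mid C_\la\ne0\}$.

\subsection{Construction}
Take $L^C(0)$-eigenvectors $m\in C_\la$ and $m'\in C_\mu$ with eigenvalues $h$ and $h'$, and a functional $\xi$ on the $h''$-eigenspace of $C_\nu$. Then
\[
u\otimes v\mapsto z^{h+h'-h''}(1\otimes\xi)\,Y(u\otimes m,z)(v\otimes m')
\]
satisfies the Jacobi identity for $U$ and is homogeneous for the Sugawara grading. So it is an intertwining operator. Letting $f$ run over bases of the spaces $\Hom_H(X_\la\otimes X_\mu,X_\nu)$, we can therefore write uniquely
\[
Y(u\otimes m,z)(v\otimes m')=\sum_{\nu,f}\cY_f(u,z)v\otimes y_f(m,z)m',
\]
where $y_f(m,z)m'\in z^{\Delta(\la)+\Delta(\mu)-\Delta(\nu)}C_\nu((z))$. The truncation is seen on top spaces. Define
\begin{gather*}
\bV=\bigoplus_\la\bV_\la,\qquad\bV_\la=X_\la\otimes C_\la,\\
\bY(x\otimes m,z)(x'\otimes m')=\sum_{\nu,f}f(x\otimes x')\otimes y_f(m,z)m'.
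\end{gather*}
In this section ``homogeneous'' and ``graded'' refer to $L^C(0)$. The following properties are immediate.
\begin{enumerate}
\item[(Y1)] The coefficients of $\bY$ are homogeneous $H$-linear maps $\bV\otimes\bV\to\bV$.
\item[(Y2)] The algebra $\bV_0=C$ acts through its action on the $C_\la$, and $\bY(a,z)\vac=e^{z\partial}a$.
\item[(Y3)] The component $\bV_\la\otimes\bV_\mu\to\bV_\nu\{z\}$ has exponents in $\Delta(\la)+\Delta(\mu)-\Delta(\nu)+\Z$.
\item[(Y4)] The eigenvalues of $L^C(0)$ on $\bV_\la$ lie in $\Q-\Delta(\la)$.
\end{enumerate}

For a finite-dimensional $X\in\cC$, let $\cF(X)=\bV\otimes X$. The algebra $H$ acts through the coproduct, and $\bY$ acts on the first factor. A \emph{submodule} is a subspace stable under $H$ and under the coefficients of all $\bY(a,z)$. Submodules are graded, by (Y2).

\begin{lem}\label{lem_assoc}
For a homogeneous tensor $\sum a\otimes b\otimes v\in\bV\otimes\bV\otimes\cF(X)$, the coefficients of
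\[
\sum\bY(a,z_1)\bY(b,z_2)v\qquad\text{and}\qquad\sum\bY(\bY(a,z_0)b,z_2)v
\]
span the same subspace of $\cF(X)$.
\end{lem}
\begin{proof}
Fix homogeneous vectors of $C_\la,C_\mu,C_\kappa$ and a homogeneous functional on $C_\nu$. With these data, the product and the iterate of $\bY$ become series $\Phi(z_1,z_2)$ and $\Phi'(z_0,z_2)$ with values in $\Hom_H(X_\la\otimes X_\mu\otimes X_\kappa,X_\nu)$. By construction, $\Psi\Phi$ and $\Psi'\Phi'$ are matrix coefficients of the product and the iterate of the vertex operator of $V$. So they are expansions of one rational function, with $z_0=z_1-z_2$. Multiply by $\Psi^{-1}$ and $\Psi'^{-1}$, and use \eqref{eq_KZ}. It follows that $\Phi$ and $\Phi'$ converge and agree for $z_1>z_2>z_1-z_2>0$.

Thus every homogeneous functional on $\cF(X)$ sends the two series of the lemma to convergent expansions of the same function. Their exponents lie in finitely many classes modulo $\Z$, so one expansion vanishes if and only if the other does. Both spans are graded, hence they coincide.
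\end{proof}

Consequently $\bV\cdot E$ is a submodule for every graded $H$-stable subspace $E\subset\cF(X)$. By (Y1) and complete reducibility,
\begin{equation}\label{eq_inv}
(\bV\cdot E)^{H_J}=\bV^{H_J}\cdot E\qquad\text{if }E\subset\cF(X)^{H_J}.
\end{equation}
A submodule of $\bV=\cF(\C)$ has the form $\bigoplus X_\la\otimes C'_\la$, where the family $(C'_\la)$ is stable under all $y_f$. Then $\bigoplus U(\la)\otimes C'_\la$ is stable under all modes of $V$. So $\bV$ is irreducible, by Lemma \ref{lem_simple}. In particular $\vac\in\bV\cdot\bV_\la$ for $\la\in S$, and hence $S$ is closed under $\la\mapsto\la^*$.

\subsection{Irreducibility of free modules}

\begin{dfn}
A set $J$ of indices is a \emph{base} if no nonzero weight of $S$ vanishes on $J$, and every nonzero $\mu\in S$ supported in $J$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\Delta(\mu)\notin\Q$;
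\item[(b)] $\mu_i\neq0$ for some $i$ with $Q_i^+\subset S$.
\end{enumerate}
\end{dfn}
Condition (a) is automatic when $J$ has one element.

\begin{prop}\label{prop_irr}
Let $J$ be a base, and let $X$ be a simple $H$-module whose highest weight is supported in $J$. Then $\cF(X)$ is irreducible.
\end{prop}
\begin{proof}
Let $\cN\subset\cF(X)$ be a nonzero submodule. Write $X\otimes X^*=\C e\oplus\bigoplus_rT_r$, where $e$ is the canonical invariant tensor and the $T_r$ are nontrivial simple modules. The projection onto $\C e$ is a non-degenerate pairing. So the submodule $\cN\otimes X^*\subset\cF(X\otimes X^*)$ projects nontrivially to $\bV\otimes e$, and hence onto it. It therefore contains an $H$-invariant vector
\[
v=\vac\otimes e+\sum_rv_r,\qquad v_r\in\cF(T_r)^H .
\]
Choose $v$ with as few nonzero $v_r$ as possible. If all of them vanish, then $\vac\otimes X\subset\cN$, and $\cN=\cF(X)$ by (Y2).

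Suppose that $v_r\ne0$. Then $v_r\in\bV_\mu\otimes T_r$, where $X_\mu\cong T_r^*$. The weight $\mu\in S$ is nonzero and supported in $J$. We will find a vector of $\bV\cdot v$ with zero $T_r$-component and nonzero $e$-component. This is enough. Indeed, the kernel of $\bV\cdot v\to\cF(T_r)$ then projects onto $\bV\otimes e$. It contains an invariant lift of $\vac\otimes e$ with fewer nonzero components than $v$, a contradiction.

In case (a), take the component of $v$ in the kernel of $L^C(0)$, and use (Y4).

In case (b), take $\kappa\in Q_i^+$ and $0\ne a\in\bV_\kappa$. A constituent $X_\nu$ of $X_\kappa\otimes X_\mu$ has $\nu_l=\mu_l$ for $l\ne i$, and $\nu_i=\kappa+\ga$ for a weight $\ga$ of $X_{\mu_i}$. By (Y3), each exponent of $\bY(a,z)v_r$ is congruent modulo $\Z$ to one of the numbers
\[
\frac{\rho_i}2\Bigl(c(\mu_i)-2\lla\kappa+\varrho,\ga\rra-\lla\ga,\ga\rra\Bigr).
\]
For each $\ga$, the bracket is a rational-valued affine function of $\kappa$. It is not identically zero, since $c(\mu_i)>0$. As $Q_i^+$ is Zariski dense, we can choose $\kappa$ so that none of these finitely many brackets vanishes. Then $\bY(a,z)v_r$ has no integral exponent. The coefficient of $z^0$ in $\bY(a,z)v$ has zero $T_r$-component and $e$-component $a$.
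\end{proof}

\subsection{Descent}
Fix a base $J$. Write $\la=\la'+\la''$, with $\la'$ supported in $J$ and $\la''$ supported outside $J$. Put $S'=\{\la'\mid\la\in S\}$. Note that $\bV^{H_J}=C$.

\begin{lem}\label{lem_descent}
Let $T\in\cC$ be finite-dimensional, and let $\cN\subset\cF(T)$ be a submodule. If $\cN$ contains $X_\la$ as an $H_J$-submodule for some $\la\in S'$, then $\cN^{H_J}\neq0$.
\end{lem}
\begin{proof}
Put $X=X_\la$, and choose a nonzero $H_J$-map $\phi:X\to\cN$ with homogeneous image. For $v=\sum b\otimes x\in\cF(X)$, put $\phi(v,z)=\sum\bY(b,z)\phi(x)$. If $v$ is $H_J$-invariant, the coefficients of this series lie in $\cN^{H_J}$. By Lemma \ref{lem_assoc}, they lie in $\bV\cdot\cN^{H_J}$ for every $v\in\bV\cdot\cF(X)^{H_J}$.

Since $\la^*\in S'$, we have $\cF(X)^{H_J}\ne0$. Proposition \ref{prop_irr} gives $\bV\cdot\cF(X)^{H_J}=\cF(X)$. Taking $v=\vac\otimes x$, we find $\phi(x)\in\bV\cdot\cN^{H_J}$.
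\end{proof}

\begin{prop}\label{prop_base}
Let $J$ be a base.
\begin{enumerate}
\item The map $S\to S'$ is bijective, and $C_\la$ is irreducible for every $\la\in S$.
\item The set $S'$ is closed under duals and constituents of tensor products.
\item Let $\la,\mu\in S$ satisfy $C_\la\cong C_\mu$. Let $T$ be a simple module with $\Hom_H(X_{\la''},X_{\mu''}\otimes T)\ne0$. Then there is $\nu$ with
\[
Z_\nu\ne0,\qquad X_{\nu''}\cong T^*,\qquad X_{\mu'}\subset X_{\la'}\otimes X_{\nu'} .
\]
\item The algebra $Z$ is simple.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For $\la\in S$ we have
\[
\cF(X_{\la'}^*)^{H_J}=\bigoplus_{\mu\in S,\ \mu'=\la'}X_{\mu''}\otimes C_\mu .
\]
By Proposition \ref{prop_irr} and \eqref{eq_inv}, this space has no proper nonzero subspace stable under $H$ and $C$. So it has only one summand, and $C_\la$ is irreducible.

(2) Closure under duals was noted above. Let $\la,\mu\in S'$ and $X_\nu\subset X_\la\otimes X_\mu$. As an $H_J$-module, $\cF(X_\nu^*)$ contains $X_\la\otimes X_\nu^*$, and hence $X_{\mu^*}$. By Lemma \ref{lem_descent} it has nonzero $H_J$-invariants. This means that $\nu\in S'$.

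(3) The algebra $H_J$ acts trivially on $T$. Put $\cF_1=\cF(X_{\la'}^*)$ and $\cF_2=\cF(X_{\mu'}^*\otimes T)$. The hypotheses give a nonzero map
\[
\cF_1^{H_J}=X_{\la''}\otimes C_\la\longrightarrow X_{\mu''}\otimes C_\mu\otimes T=\cF_2^{H_J}
\]
which commutes with $H$ and $C$. Let $E$ be its graph, and put $\cN=\bV\cdot E\subset\cF_1\oplus\cF_2$. By \eqref{eq_inv}, $\cN^{H_J}=E$, so $\cN\cap\cF_2$ has no $H_J$-invariants. By (2), all $H_J$-constituents of $\cF_2$ have highest weights in $S'$. Lemma \ref{lem_descent} therefore gives $\cN\cap\cF_2=0$. Since $\cF_1$ is irreducible, $\cN$ is the graph of a nonzero module map $\cF_1\to\cF_2$.

This map commutes with $\partial$, and it is nonzero on the generating subspace $\vac\otimes X_{\la'}^*$, which $\partial$ annihilates. We obtain a nonzero $H$-map
\[
X_{\la'}^*\longrightarrow\bigoplus_\nu(X_\nu\otimes Z_\nu)\otimes X_{\mu'}^*\otimes T .
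\]
Any $\nu$ for which it has a nonzero component is as required.

(4) Write $V^\nu=U(\nu)\otimes C_\nu$ and $Z^\nu=U(\nu)\otimes Z_\nu$. By (1), $\dim Z_\nu\le1$. So a nonzero ideal of $Z$ contains some $Z^\nu\ne0$, and then $C_\nu\cong C$. Applying (3) to the weights $\nu$ and $0$ with $T=X_{\nu''}$, we get $Z_{\nu^*}\ne0$. Hence $V^\nu=C\cdot Z^\nu$ and $V^{\nu^*}=C\cdot Z^{\nu^*}$. Since $C$ and $Z$ commute,
\[
V^{\nu^*}\cdot V^\nu\subset C\cdot(Z^{\nu^*}\cdot Z^\nu).
\]
The left side has a nonzero component in $V^0$, because $V\cdot V^\nu=V$. So the $U$-module $Z^{\nu^*}\cdot Z^\nu$ contains $Z^0=U$, and the ideal contains $\vac$.
\end{proof}

\section{Classification}

\subsection{Pairing of the factors}
We keep the notation of Section 3. A \emph{circuit} is a minimal set among the supports of the nonzero weights in $S$.

\begin{thm}\label{thm_pair}
Every circuit has at most two elements. If $\{i,j\}$ is a circuit with $i\ne j$, then $\rho_i+\rho_j\in\Z$. Moreover, there is an isomorphism of Dynkin diagrams $\varphi:\g_i\to\g_j$ such that $Z$ contains the extension $K_0^\varphi$ of $U_{\{i,j\}}$ as a subalgebra commuting with the other factors of $U$.
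\end{thm}
\begin{proof}
Consider a circuit with at least two elements. By Lemma \ref{lem_simple}, we may replace $V$ by the commutant of the factors outside it. This does not change $C$. Now $n\ge2$, $S\ne\{0\}$, and all components of every nonzero weight in $S$ are nonzero. Thus every one-element set is a base.

\emph{Step 1: $n=2$.}
Take $J=\{1\}$ and $0\ne\la\in S$. Let $T$ be the simple $H_2$-module whose highest weight is the highest root of $\g_2$. Since $\la_2\neq0$, we have $X_{\la''}\subset X_{\la''}\otimes T$. Proposition \ref{prop_base}(3), with $\mu=\la$, gives $\nu$ such that $Z_\nu\ne0$, $\nu_1\in Q_1$, $\nu_2$ is the highest root, and $\nu_l=0$ for $l\ge3$. As $0\ne\nu\in S$, this forces $n=2$.

Replace $V$ by $\bigoplus_{\la\in Q}U(\la)\otimes Z_\la$. This algebra is simple by Proposition \ref{prop_base}(4) and Lemma \ref{lem_simple}, and it contains $U(\nu)$. Now $C=\C$, and $\{1\}$ and $\{2\}$ are still bases. Proposition \ref{prop_base}(1), (2) and (F2) give
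\[
\bV=\bigoplus_{\la\in Q_1^+}X_\la\otimes X_{\tau\la}
\]
for a bijection $\tau:Q_1^+\to Q_2^+$. Since $L^C(0)=0$, the operator $\bY$ does not depend on $z$. It is the product $m$ of the supercommutative algebra object corresponding to $V$.

\emph{Step 2: a tensor equivalence.}
For $X\in\cC_1^0=\cC^0(\g_1,\rho_1)$, put
\[
G(X)=\Hom_{H_1}(X,\bV)=\cF(X^*)^{H_1}\in\cC_2^0 .
\]
This is a contravariant equivalence with $G(X_\la)\cong X_{\tau\la}$. For simple $X$, the product gives a nonzero module map $\cF(G(X))\to\cF(X^*)$. Both sides are irreducible by Proposition \ref{prop_irr}, so the map is bijective. By additivity it is bijective for every $X$. Tensor it on the right with $T^*$, where now $T\in\cC_1^0$, and take $H_1$-invariants. We find that
\[
m_{T,X}:G(T)\otimes G(X)\to G(T\otimes X),\qquad f\otimes g\mapsto m\circ(f\otimes g),
\]
is bijective. Thus $G$ is monoidal. By (F3), applied to the adjoint groups, $\tau$ is induced by an isomorphism of Dynkin diagrams $\varphi$.

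The maps $m_{T,X}$ preserve parity, and each $G(X_\la)$ is purely even or purely odd. So $G(X_\la\otimes X_\la)$ is even, and $\bV$ is even by (F1). Commutativity of $m$ now reads
\begin{equation}\label{eq_G}
G(B_{T,X})\circ m_{X,T}=m_{T,X}\circ B_{G(T),G(X)}^{-1}.
\end{equation}

\emph{Step 3: the levels.}
Let $\la$ be the dominant short root of $\g_1$, and let $b$ be a highest weight vector of $X_\la\otimes X_{\varphi\la}$. The product induces a surjection $G(X_\la)\otimes G(X_\la)\to G(X_{2\la})\cong X_{2\varphi\la}$, so $m(b\otimes b)\ne0$. By \eqref{eq_extreme}, $B(b\otimes b)=e^{2\pi\ii(\rho_1+\rho_2)}b\otimes b$. Commutativity gives $\rho_1+\rho_2\in\Z$.

\emph{Step 4: the algebra.}
The algebra $K_0^\varphi$ is now defined, and it is simple by Lemma \ref{lem_local}. Step 2 applies to it and gives a second contravariant monoidal equivalence $G'$, which satisfies \eqref{eq_G} and $G'(X_\la)\cong X_{\varphi\la}$. Hence $G'^{-1}G$ is a braided tensor autoequivalence of $\cC_1^0$ fixing all isomorphism classes. By Proposition \ref{prop_auto}, $G$ and $G'$ are monoidally isomorphic. The object $\bV=\bigoplus_\la X_\la\otimes G(X_\la)$ and its product are recovered from $G$ and the maps $m_{T,X}$. Therefore $\bV\cong K_0^\varphi$ as algebra objects.
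\end{proof}

\begin{prop}\label{prop_structure}
The two-element circuits, with their diagram isomorphisms, form a matching $\sigma$. The algebra $Z$ is simple and contains $K_\sigma(0)$. The nonzero $C_\la$ are irreducible, and Main Theorem B(2) holds for $\sigma$.
\end{prop}
\begin{proof}
If $\{i,j\}$ is a two-element circuit, then $V$ is a local $K_0^\varphi$-module. By Lemma \ref{lem_local},
\begin{equation}\label{eq_tied}
\la_j=\varphi\la_i\qquad\text{for all }\la\in S.
\end{equation}
Hence no other circuit meets $\{i,j\}$, and we obtain a matching $\sigma$. The subalgebra attached to one pair commutes with the conformal vector of the subalgebra attached to another pair. So these subalgebras commute, and together with $U$ they generate $K_\sigma(0)\subset Z$.

Suppose that $\{l\}$ is a circuit. Apply Proposition \ref{prop_base}(2) to the commutant of all the other factors. With (F2), it gives $Q_l^+\subset S$.

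Let $J$ be obtained from $\{1,\dots,n\}$ by removing $j$ for each $(i,j)\in\sigma$. By \eqref{eq_tied}, no nonzero weight of $S$ vanishes on $J$. If $0\ne\mu\in S$ is supported in $J$, its support contains a circuit, which must have one element. So $\mu$ satisfies condition (b), and $J$ is a base. The remaining assertions follow from Proposition \ref{prop_base}, (F2) and \eqref{eq_tied}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Main Theorem A]
We first prove (2), allowing also $W=V_M$. Fix a matching $\sigma$, and apply Lemma \ref{lem_local} to each pair. The functor $\cA\mapsto\bigoplus_aK_\sigma(a)\otimes\cA_a$ is then a braided tensor equivalence from $\Vect_{A_\sigma}^{\sQ_\sigma}\boxtimes\Rep W$ onto the category of local $K_\sigma(0)$-modules in $\cC\boxtimes\Rep W$ on which the unmatched $H_l$ act trivially. A supercommutative algebra containing $K_\sigma(0)$ as an even subalgebra is the same as a supercommutative algebra in the category of local $K_\sigma(0)$-modules. Its ideals are the same in both senses. By Proposition \ref{prop_HKL} and the remark following it, every simple $\cA$ gives a simple extension.

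Conversely, let $V$ be a simple extension, and take $\sigma$ from Proposition \ref{prop_structure}. The operator $L^C(0)$ is the grading operator of $W$, so its eigenvalues are rational. By (Y4), $\Delta(\la)\in\Q$ for all $\la\in S$. An unmatched index $l\notin J_0$ would give $Q_l^+\subset S$, which is therefore impossible. So all unmatched $H_l$ act trivially. Since $V$ contains $K_\sigma(0)$, it comes from a simple $\cA$.

The set $S$ determines $\sigma$. The subalgebra $K_\sigma(0)$ equals $\bigoplus_{\la\in Q}U(\la)\otimes Z_\la$, because $\dim Z_\la\le1$. So every isomorphism between two of our extensions preserves it. By Lemma \ref{lem_local}, the isomorphism is the identity there, and hence comes from an isomorphism of the algebras $\cA$. This proves (2).

For (1), it remains to describe the simple supercommutative algebras $\cA$ of countable dimension in a category $\Vect_A^\sQ$. The component $\cA_0$ is a simple supercommutative $\C$-algebra of countable dimension, so $\cA_0=\C$. Let $b\in\cA_a$ be nonzero and of definite parity. It generates the unit ideal, so it is invertible. Hence the nonzero $\cA_a$ are one-dimensional, their degrees form a subgroup $I$, and their parities form a homomorphism $p$. Since $b^2\ne0$, supercommutativity gives $\sQ(a)=(-1)^{p(a)}$.

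Conversely, every super isotropic subgroup carries such an algebra \cite[\S1.3]{Mo}. Two such products differ by a symmetric $2$-cocycle $I\times I\to\C^\times$. This is a coboundary, so the algebra is unique up to isomorphism.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
Take $\sigma$ from Proposition \ref{prop_structure}. Since $Z$ is a simple extension of $U$, Main Theorem A gives $Z\cong V_{\sigma'}(I)$ for a unique $(\sigma',I)$. We have $\sigma\subset\sigma'$, because $K_\sigma(0)\subset Z$. For a pair of $\sigma'$, Lemma \ref{lem_local} gives \eqref{eq_tied}, so the pair is a circuit of $V$. Hence $\sigma'=\sigma$. Only the isomorphism criterion in (3) remains.

Suppose that $C_\la\cong C_\mu\ne0$. Apply Proposition \ref{prop_base}(3) to the base used in Proposition \ref{prop_structure}, with $T$ any constituent of $X_{\mu''}^*\otimes X_{\la''}$. We get $\nu$ with $Z_\nu\ne0$ and $X_{\mu'}\subset X_{\la'}\otimes X_{\nu'}$. By (1), $\nu_l=0$ for unmatched $l$, and the class of $\nu$ in $A_\sigma$ lies in $I$. This gives the stated conditions.

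For the converse, let $K(a)$ be the part of $K_\sigma(a)$ belonging to the matched factors. By Lemma \ref{lem_local},
\[
V=\bigoplus_{a,\kappa}K(a)\otimes U'(\kappa)\otimes C_{a,\kappa},
\]
where $U'(\kappa)$ runs over the Weyl modules of the unmatched factors. Each nonzero $C_\la$ is isomorphic to the corresponding $C_{a,\kappa}$. Let $b\in I$. The modes of $K(b)\subset Z$ map the summand $(a,\kappa)$ to the summand $(a+b,\kappa)$. They do not all vanish on a nonzero summand, since $\vac\in K(-b)\cdot K(b)$. They commute with $C$, after composition with the parity operator if they are odd. By irreducibility, $C_{a,\kappa}\cong C_{a+b,\kappa}$.
\end{proof}

\subsection{Applications}
For $Q\subset L\subset P$, the subgroup $L/Q$ is super isotropic for $\sQ_\g^N$ exactly when $N\lla L,L\rra\subset\Z$. Main Theorem A therefore gives the exact range in which the Creutzig--Gaiotto algebras exist as simple vertex superalgebras at irrational level, together with their uniqueness.

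\begin{cor}\label{cor_two}
Let $k,k'\in\C\setminus\Q$. The algebra $L_{\g,k}(0)\otimes L_{\g',k'}(0)$ has a proper simple extension if and only if $\g\cong\g'$ and
\[
N=\frac1{r^\vee(k+h^\vee)}+\frac1{r^\vee(k'+h^\vee)}
\]
is an integer. In that case the proper simple extensions are
\[
\bigoplus_{\la\in L\cap P^+}L_{\g,k}(\la)\otimes L_{\g',k'}(\varphi\la),
\]
where $\varphi$ is an isomorphism of Dynkin diagrams and $Q\subset L\subset P$ is a lattice with $N\lla L,L\rra\subset\Z$. Each of these modules has exactly one structure of simple extension up to isomorphism. The summand $\la$ has parity $N\lla\la,\la\rra\bmod2$.
\end{cor}

\begin{cor}
The algebra $U\otimes V_M$ has finitely many simple extensions. Each of them is multiplicity free and is determined by its structure as a $U\otimes V_M$-module.
\end{cor}

\begin{rem}
Main Theorem A also classifies the simple supercommutative algebra objects of countable dimension in $\cC$. An antiholomorphic factor of level $k$ contributes the category $\cC(\g,-\rho)$ \cite[\S\S1.5, 2.3]{Mo}. So the classification covers the algebra objects underlying the non-chiral models of \cite{Mo} as well. For a holomorphic factor matched with an antiholomorphic one, the level relation becomes $\rho_i-\rho_j\in\Z$.
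\end{rem}

\begin{rem}
Simplicity cannot be dropped. Take $\g_1=\g_2=\g_3$ and $\rho_1+\rho_2+\rho_3=0$. Define a product on $\bigoplus_\la X_\la\otimes X_\la\otimes X_\la$ by projecting onto highest components. It is commutative by \eqref{eq_extreme}. This gives a non-simple extension which ties three factors together.

Irrationality cannot be dropped either. Let $k=-2+1/p$ with $p$ a positive integer. The part of the algebra $\mathcal V^{(p)}$ of \cite{ACGY} with weights in the root lattice is a simple extension $\bigoplus_{m\ge0}L_{\mathfrak{sl}_2,k}(m\al)^{\oplus(2m+1)}$ of a single affine factor, where $\al$ is the positive root.
\end{rem}

\end{document}
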